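\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\newcommand{\unc}{\bm{k}}
\newcommand{\leb}{\bm{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\title[Bases for greedy approximation]{Bounded biorthogonal systems and Lebesgue-type estimates without local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

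\begin{document}

\begin{abstract}
We determine the separable quasi-Banach spaces in which the thresholding greedy algorithm can be set up. Such a space has a complete bounded biorthogonal system if and only if its dual is infinite-dimensional, and it has a bounded Markushevich basis if and only if its dual separates points. In a $p$-Banach space the bound of the Markushevich basis can be taken to be $2^{1/p-1}+\epsilon$, and the constant $2^{1/p-1}$ is optimal. We also prove that the weak closure of the unit ball is bounded exactly when the space has a basis satisfying a Lebesgue-type inequality for approximation from the support. For such a basis the Chebyshev greedy algorithm converges at every vector. These results carry the theorems of Davis--Johnson, Ovsepian--Pe{\l}czy\'nski, Pe{\l}czy\'nski--Plichko and Terenzi to spaces where the Hahn--Banach theorem fails.
\end{abstract}

\maketitle

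\section{Introduction and background}\noindent
Let $\XX$ be an infinite-dimensional separable quasi-Banach space over the real or complex field $\FF$. As in \cite{AAB,AABW}, a \emph{basis} of $\XX$ is a bounded sequence $\XB=(\xx_n)_{n=1}^\infty$ with dense linear span that admits a bounded sequence $(\xx_n^*)_{n=1}^\infty$ of biorthogonal functionals. If these functionals separate the points of $\XX$, we call $\XB$ a \emph{Markushevich basis}. Boundedness is thus part of both definitions. It is measured by the first unconditionality parameter
\[
\unc_1[\XB,\XX]=\sup_n\Vert \xx_n\Vert\,\Vert\xx_n^*\Vert .
\]

The coefficients $\xx_n^*(f)$ of any $f\in\XX$ tend to zero. So for each $m$ there is a set $A_m(f)$ of $m$ indices at which they are largest in modulus, ties being resolved by the natural order. The \emph{thresholding greedy algorithm} (TGA) approximates $f$ by $\sum_{n\in A_m(f)}\xx_n^*(f)\,\xx_n$. The \emph{Lebesgue constant} $\leb_m$ is the worst ratio of its error to the best $m$-term error.

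Albiac, Ansorena and Bern\'a \cite{AAB} found the order of $\leb_m$ for every basis of every quasi-Banach space. They also note that boundedness is precisely the condition under which the unconditionality and democracy parameters of a biorthogonal system are finite. Their theory, like that of \cite{AABW} and the recent work \cite{ABM,Berna}, starts from a given basis. We study the two questions that come before it. Which spaces have a basis? Which have a basis for which the largest coefficients of every vector lead to convergent approximations?

\subsection{Existence of b ases}
For Banach spaces the first question is classical. Davis and Johnson \cite{DJ} showed that a basis always exists. Ovsepian and Pe{\l}czy\'nski \cite{OP} solved a problem of Banach by producing a Markushevich basis, and Pe{\l}czy\'nski \cite{Pel} and Plichko \cite{Pli} obtained one with $\unc_1\le1+\epsilon$. See \cite[Chapter 1]{HMVZ} for an account.

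These proofs use convexity twice. The Hahn--Banach theorem supplies an auxiliary bounded biorthogonal sequence, and each vector that has to be added to the span is then mixed with long averages of that sequence. Neither step survives in a $p$-Banach space with $p<1$. Functionals need not extend, and an average of $N$ unit vectors can have quasi-norm $N^{1/p-1}$. We know of no earlier version of these theorems for nonlocally convex spaces. Our first result says that the obvious necessary conditions are nevertheless sufficient.

\begin{theorem}\label{thm:A}
Let $\XX$ be an infinite-dimensional separable $p$-Banach space, $0<p\le1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\XX$ has a basis if and only if $\XX^*$ is infinite-dimensional. In that case there is one for which $\unc_1$ is bounded by a constant depending only on $p$.
\item $\XX$ has a Markushevich basis if and only if $\XX^*$ separates points. In that case, for every $\epsilon>0$ there is one with
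\[
\unc_1\le 2^{1/p-1}+\epsilon .
\]
\item The constant is optimal. For every $K<2^{1/p-1}$ there is a $p$-Banach space isomorphic to $\ell_p$ that has no basis with $\unc_1\le K$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of the Chebyshev greedy algorithm}
One cannot expect the TGA itself to converge in every space. For instance, $C[0,1]$ has no quasi-greedy Schauder basis \cite{DKK}. The \emph{Chebyshev greedy algorithm}, introduced in the same paper, keeps the set $A_k(f)$ and optimizes the coefficients. Writing $[\,\cdot\,]$ for the closed linear span, its error is
\[
\vartheta_k(f)=\dist\big(f,[\xx_n\colon n\in A_k(f)]\big).
\]
Put $\supp(f)=\{n\colon \xx_n^*(f)\ne0\}$. The algorithm converges at every vector if and only if $f\in[\xx_n\colon n\in\supp(f)]$ for all $f$, that is, if and only if $\XB$ is a \emph{strong} Markushevich basis. Terenzi \cite{Ter} proved that every separable Banach space has such a basis.

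Our second result is a quantitative form of that theorem which requires no convexity. We denote by $(a_k(f))_{k=1}^\infty$ the non-increasing rearrangement of $(|\xx_n^*(f)|)_{n=1}^\infty$, and we set
\[
E_m(f)=\dist\big(f,[\xx_n\colon n\le m]\big).
\]

\begin{theorem}\label{thm:B}
For an infinite-dimensional separable $p$-Banach space $\XX$, $0<p\le 1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item The weak closure of the unit ball of $\XX$ is bounded.
\item There are a basis $\XB$, a constant $C$ and integers $(M_m)_{m=1}^\infty$ such that, for all $f\in\XX$ and $m\in\NN$,
\begin{equation}\label{eq:Leb}
\dist\big(f,[\xx_n\colon n\in\supp(f),\ n\le M_m]\big)\le C\,E_m(f).
\end{equation}
\end{enumerate}
For any basis as in \textup{(b)} there is a constant $C'$ with
\begin{equation}\label{eq:Cheb}
\vartheta_k(f)\le C'\big(E_m(f)+M_m^{1/p}a_{k+1}(f)\big),\qquad f\in\XX,\ k,m\in\NN .
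\end{equation}
In particular, the Chebyshev greedy algorithm converges at every $f\in\XX$.
\end{theorem}

Condition (a) holds in every Banach space and in every subspace of a quasi-Banach space with a Schauder basis. It implies that $\XX^*$ separates points. We have not been able to decide whether separation alone suffices for convergence (Question~\ref{qt:1}).

\subsection{Organization of the article}
Section~\ref{sec:term} fixes the notation. Section~\ref{sec:quot} provides our substitute for the Hahn--Banach theorem, namely Euclidean quotients whose vectors can be lifted, though not linearly. In Section~\ref{sec:exist} we replace long averages with differences along a de Bruijn graph or a cycle, and prove parts (i) and (ii) of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:cheb}. Section~\ref{sec:ex} contains examples, among them the one behind Theorem~\ref{thm:A}(iii).

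\section{Terminology and notation}\label{sec:term}\noindent
Throughout, $\XX$ is an infinite-dimensional separable $p$-Banach space, so that $\Vert f+g\Vert^p\le\Vert f\Vert^p+\Vert g\Vert^p$. By the Aoki--Rolewicz theorem, every quasi-Banach space can be renormed to be $p$-Banach for some $0<p\le 1$. We write $B_\XX$ for the closed unit ball and put
\[
\kappa=2^{1/p-1}.
\]
The dual $\XX^*$ is a Banach space. The symbol $C_p$ stands for a constant that depends only on $p$ and may change from line to line.

All \emph{projections} are bounded and of finite rank. If $S$ is a projection, then $S(2B_\XX)$ is totally bounded, and $\ker S^*=\{f^*\colon f^*S=0\}$ has finite codimension in $\XX^*$. A family of vectors and functionals is \emph{disjoint from $S$} if the vectors lie in $\ker S$ and the functionals lie in $\ker S^*$.

A \emph{finite system} is a finite biorthogonal family $(z_l,z_l^*)$ in $\XX\times\XX^*$. Its projection is $\sum_l z_l^*\otimes z_l$. If the system is disjoint from $S$, then $S+\sum_l z_l^*\otimes z_l$ is again a projection.

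\begin{definition}
A \emph{simplex} of length $N$ is a family $(w_i,w_i^*)_{i=1}^N$ in $\XX\times\XX^*$ with
\[
\sum_{i} w_i=0,\qquad \sum_i w_i^*=0,\qquad w_j^*(w_i)=\delta_{i,j}-\frac1N .
\]
\end{definition}

Let $(z,z^*)$ belong to a finite system, and let a simplex be disjoint from the projection of that system. If we replace $(z,z^*)$ with the $N$ pairs
\begin{equation}\label{eq:split}
x_i=\frac zN+w_i,\qquad x_i^*=z^*+w_i^*,
\end{equation}
we obtain another finite system. Neither span decreases, since $z=\sum_i x_i$ and $z^*=\frac1N\sum_i x_i^*$. We call this operation \emph{splitting}. The idea of spreading one vector over many goes back to \cite{DJ,OP,Pel}. Our task is to find long bounded simplices.

From Banach space theory we use the following facts (see \cite[Chapters 13 and 19]{DJT}).
\begin{itemize}[leftmargin=*]
\item Every infinite-dimensional Banach space contains $(1+\delta)$-copies of $\ell_2^d$ for all $d$ and $\delta>0$ (Dvoretzky).
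\item A Banach space either has type $r$ for some $r>1$ or contains $(1+\delta)$-copies of $\ell_1^d$ for all $d$ and $\delta>0$ (Pisier).
\item A Banach space has nontrivial type if and only if its dual does.
\end{itemize}
We also use the Lusternik--Schnirelmann theorem: if the unit sphere of $\mathbb R^M$ is covered by $M$ closed sets, then one of them contains two antipodal points.

\section{Euclidean quotients}\label{sec:quot}\noindent
In this section $\XX^*$ is infinite-dimensional and $S$ is a projection on $\XX$. The first lemma is a finite-dimensional relative of Kalton's theorem \cite{Kal} that a Banach envelope of nontrivial type forces local convexity.

\begin{lemma}\label{lem:quot}
Given $d\in\NN$ and $\epsilon>0$, there is a linear map $q\colon\XX\to\ell_2^d$ with $\Vert q\Vert\le1$ and $qS=0$ such that every $a\in\ell_2^d$ equals $qh$ for some $h\in\XX$ with $\Vert h\Vert\le(1+\epsilon)\Vert a\Vert_2$.
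\end{lemma}

\begin{proof}
Let $0<\delta<1/2$. By Dvoretzky's theorem there are $f_1^*,\dots,f_d^*$ in $\ker S^*$ with
\[
(1-\delta)\Vert b\Vert_2<\Big\Vert\sum_i b_if_i^*\Big\Vert\le\Vert b\Vert_2,\qquad b\in\FF^d\setminus\{0\}.
\]
Put $qf=(f_i^*(f))_{i=1}^d$. If $\Vert a\Vert_2=1$, there is $f\in B_\XX$ with $\re\langle qf,a\rangle>1-\delta$, and then $\Vert a-qf\Vert_2^2\le2\delta$. Apply this repeatedly to the normalized remainders. We obtain $a=\sum_{n\ge0}qf_n$ with $\Vert f_n\Vert\le(2\delta)^{n/2}$. The vector $h=\sum_n f_n$ satisfies $qh=a$ and $\Vert h\Vert^p\le(1-(2\delta)^{p/2})^{-1}$. Now take $\delta$ small.
\end{proof}

The liftings can be placed in $\ker S$ at a cost that does not depend on $S$.

\begin{lemma}\label{lem:lift}
Given $d\in\NN$, there is a linear map $q\colon\XX\to\ell_2^d$ with $\Vert q\Vert\le1$ and $qS=0$ such that every $a\in\ell_2^d$ equals $qh$ for some $h\in\ker S$ with $\Vert h\Vert\le C_p\Vert a\Vert_2$.
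\end{lemma}

\begin{proof}
Let $\mathcal N$ be a finite $1/2$-net of the unit sphere of $\ell_2^d$. Partition $S(2B_\XX)$ into $M$ sets of diameter at most $1$, and fix $L>M^{|\mathcal N|}$. Lemma~\ref{lem:quot} with $\epsilon=1$ gives a map $(q_1,\dots,q_L)$ onto the Hilbert sum of $L$ copies of $\ell_2^d$. For $a\in\mathcal N$ and $j\le L$, choose $h_{a,j}\in2B_\XX$ with $q_kh_{a,j}=\delta_{j,k}\,a$ for all $k$.

By the pigeonhole principle there are $j\ne k$ with $\Vert S(h_{a,j}-h_{a,k})\Vert\le1$ for all $a\in\mathcal N$. Put $q=q_j$ and $h_a=(I-S)(h_{a,j}-h_{a,k})$. Then $h_a\in\ker S$, $qh_a=a$ and $\Vert h_a\Vert^p\le5$. Every unit vector can be written as $\sum_{n\ge0}t_na_n$ with $a_n\in\mathcal N$ and $0\le t_n\le2^{-n}$, and $\sum_n t_nh_{a_n}$ is then the required lifting.
\end{proof}

The next lemma lets us enlarge a finite system, as yet with no control of norms.

\begin{lemma}\label{lem:ext}
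Let $v_1,\dots,v_M\in\ker S$, let $\Gamma\subseteq\ker S^*$ be finite, and let $\epsilon>0$. There is a finite system $(z_l,z_l^*)_{l=1}^L$ disjoint from $S$, with $L\ge M$, such that $\Vert z_l-v_l\Vert<\epsilon$ for $l\le M$ and $\Gamma\subseteq[z_l^*\colon l\le L]$.
\end{lemma}

\begin{proof}
Take $q\colon\XX\to\ell_2^M$ as in Lemma~\ref{lem:lift}, and $y_l\in\ker S$ with $qy_l=\ee_l$. The vectors $q(v_l+ty_l)$, $l\le M$, are linearly independent for all but finitely many scalars $t$. Pick such a $t$, small enough, and put $z_l=v_l+ty_l$.

Let $E\subseteq\ker S^*$ be the span of $\Gamma$ and the components of $q$. A functional in $E$ that vanishes on $\ker S$ is zero, so the evaluation map $\ker S\to E^*$ is onto. The images of $z_1,\dots,z_M$ are independent. Complete them to a basis of $E^*$ with images of vectors $z_{M+1},\dots,z_L\in\ker S$, and let $(z_l^*)$ be the dual basis of $E$.
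\end{proof}

\section{Existence of bases}\label{sec:exist}\noindent
We first reduce the problem to the construction of simplices.

\begin{lemma}\label{lem:assemble}
Let $\XX^*$ be infinite-dimensional. Suppose that for every projection $S$ there are arbitrarily long simplices disjoint from $S$ with $\Vert w_i\Vert\le A$ and $\Vert w_i^*\Vert\le B$. Then, for every $\epsilon>0$, $\XX$ has a basis with $\unc_1\le AB+\epsilon$ whose functionals span a weak$^*$-dense subspace of $\XX^*$.
\end{lemma}

\begin{proof}
Let $(g_k)$ be a dense sequence in $\XX$ in which each term appears infinitely often. Let $(g_k^*)$ be weak$^*$-dense in the unit ball of $\XX^*$, which is weak$^*$ compact and metrizable. Fix $\delta>0$.

Suppose that the first $k-1$ stages have produced a finite system with projection $S$, where $S=0$ if $k=1$. Apply Lemma~\ref{lem:ext} with $v_1=(I-S)g_k$, $\Gamma=\{g_k^*(I-S)\}$ and error $1/k$. Add the resulting pairs to the system, rescaled so that $\Vert z_l^*\Vert=\delta$. Now split the new pairs one at a time. Each time use a simplex that is disjoint from the projection of the whole current system and so long that $\Vert z_l\Vert/N\le\delta$.

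The pairs obtained satisfy $\Vert x\Vert^p\le A^p+\delta^p$ and $\Vert x^*\Vert\le B+\delta$. After this stage $g_k$ is within $1/k$ of the span of the vectors, and $g_k^*$ is in the span of the functionals. If $\delta$ is small, the union of all the stages is the required basis.
\end{proof}

\subsection{Sparse simplices}
Let $N=2^n$, $n\ge1$, and let $J$ be the $N\times N$ matrix with all entries equal to $1/N$. On $\ell_2(\ZZ_N)$ define
\begin{equation}\label{eq:PWG}
P\ee_i=\frac{\ee_{2i}+\ee_{2i+1}}2,\qquad W=I-P,\qquad G=\sum_{k=0}^{n-1}(P^k-J).
\end{equation}
Thus $P$ is the random walk on the binary de Bruijn graph, and the columns of $W$ are a cyclic version of Lindenstrauss's sequence \cite{Lin}.

\begin{lemma}\label{lem:dB}
We have $WJ=0$, $JG=0$, $GW=I-J$ and $\Vert W\Vert\le2$. Every row of $G$ has Euclidean norm at most $4$.
\end{lemma}

\begin{proof}
The matrix $P$ is doubly stochastic, so $PJ=JP=J$ and $\Vert P\Vert\le1$. For $k\le n$,
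\[
P^k\ee_i=2^{-k}\sum_{r=0}^{2^k-1}\ee_{2^ki+r}.
\]
In particular $P^n=J$, and the three identities follow. The entries of a row of $P^k$ lie in $[0,2^{-k}]$ and add up to $1$, so the row has norm at most $2^{-k/2}$. Subtracting its mean does not increase the norm, and $\sum_{k\ge0}2^{-k/2}<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(i)}]
Necessity is clear. Assume that $\XX^*$ is infinite-dimensional. Given $S$ and $N=2^n$, take $q\colon\XX\to\ell_2(\ZZ_N)$ as in Lemma~\ref{lem:lift}, and $y_i\in\ker S$ with $qy_i=\ee_i$ and $\Vert y_i\Vert\le C_p$. Put
\[
w_i=y_i-\frac{y_{2i}+y_{2i+1}}2,\qquad w_i^*(f)=(Gqf)_i .
\]
Then $qw_i=W\ee_i$. By Lemma~\ref{lem:dB} this is a simplex disjoint from $S$, and $\Vert w_i^*\Vert\le4$. Since $w_i$ has only three terms, $\Vert w_i\Vert\le C_p$. Apply Lemma~\ref{lem:assemble}.
\end{proof}

\subsection{The optimal constant}
The number $\kappa$ bounds the quasi-norm of $(y-y')/2$ for $y,y'\in B_\XX$. To reach it we build simplices from just two unit vectors at a time.

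\begin{proposition}\label{prop:sharp}
Suppose that $\XX^*$ separates points, and let $A>\kappa$ and $B>1$. For every projection $S$ there are arbitrarily long simplices disjoint from $S$ with $\Vert w_i\Vert\le A$ and $\Vert w_i^*\Vert\le B$.
\end{proposition}

\begin{proof}
Note that $\XX^*$ is infinite-dimensional. Choose $0<\epsilon<1$ so that
\[
A_0:=\frac{1+\epsilon}{2}\big(2(1+\epsilon)^p+\epsilon^p\big)^{1/p}<A .
\]
Partition $S(2B_\XX)$ into $M$ \emph{classes} of diameter at most $\epsilon$. The number $M$ does not depend on the length $N\ge 2$ of the simplex to be built.

\smallskip\noindent\emph{Case 1: $\XX^*$ has no nontrivial type.} The same then holds for $\ker S^*$. Let $n=NM$ and let $\delta>0$ be small. There are functionals $\phi_\sigma$, $\sigma\in\{\pm1\}^n$, in the unit ball of $\ker S^*$ all of whose signed sums have norm greater than $(1-\delta)2^n$. For each $i\le n$ choose $y_i\in B_\XX$ with
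\[
\re\sum_\sigma\sigma_i\,\phi_\sigma(y_i)>(1-\delta)2^n .
\]
Each term has modulus at most $1$, so each has real part greater than $1-2^n\delta$. Hence
\[
|\phi_\sigma(y_i)-\sigma_i|\le\eta:=(2^{n+1}\delta)^{1/2}.
\]
We take $\delta$ so small that $\eta\le1/4$ and $1+4\eta\le B$.

Define $V\colon\ker S^*\to\ell_\infty^n$ by $V\phi=(\phi(y_i))_{i=1}^n$. If $\Vert b\Vert_\infty\le1$, the real and imaginary parts of $b$ are convex combinations of sign vectors. So there is $\phi$ with $\Vert\phi\Vert\le2$ and $\Vert V\phi-b\Vert_\infty\le2\eta\le 1/2$. By iteration, every $b$ equals $V\phi$ for some $\phi$ with $\Vert\phi\Vert\le4\Vert b\Vert_\infty$. Correcting $\phi_\sigma$ in this way, we see that every sign vector equals $V\psi$ for some $\psi$ with $\Vert\psi\Vert\le B$.

After relabeling, $Sy_1,\dots,Sy_N$ lie in the same class. Redefine $y_{N+1}=y_1$ and put
\[
w_i=\tfrac12(I-S)(y_i-y_{i+1}),\qquad 1\le i\le N .
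\]
Then $\sum_i w_i=0$ and $\Vert w_i\Vert\le A_0$. For $1\le j<k\le N$ choose $\psi_{j,k}\in\ker S^*$, of norm at most $B$, whose value at $y_i$ is $-1$ if $j<i\le k$ and $1$ for the other $i\le N$. Set $\psi_{k,j}=-\psi_{j,k}$. Then
\[
\psi_{j,k}(w_i)=\delta_{i,j}-\delta_{i,k},\qquad j\neq k .
\]
The functionals $w_j^*=\frac1N\sum_{k\ne j}\psi_{j,k}$ have norm at most $B$ and add up to zero. They satisfy $w_j^*(w_i)=\delta_{i,j}-1/N$.

\smallskip\noindent\emph{Case 2: $\XX^*$ has nontrivial type.} Let $|f|$ be the norm of $f$ in $\XX^{**}$. This is a norm on $\XX$ of type $r$ for some $r>1$, and $|f|\le\Vert f\Vert$. By Kalton's theorem \cite{Kal} there is $D$ with
\begin{equation}\label{eq:Kalton}
\Vert f\Vert\le D|f|,\qquad f\in\XX .
\end{equation}
We recall the reason. The convex hull of $B_\XX$ is $|\cdot|$-dense in the unit ball of $|\cdot|$. So, by Maurey's sampling argument, there is $n$ such that every $f$ with $|f|\le1$ is within $|\cdot|$-distance $1/2$ of an average of $n$ points of $B_\XX$. Iterating, we get a series that converges in $\XX$ to a vector $h$ with $\Vert h\Vert\le D$ and $|f-h|=0$. As $\XX^*$ separates points, $f=h$.

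Take $q\colon\XX\to\ell_2^{N+M}$ as in Lemma~\ref{lem:quot}. For each unit vector $a$ fix a lifting $h_a$ with $\Vert h_a\Vert\le1+\epsilon$, and color $a$ by the class of $Sh_a$. Let $H$ be a subspace of dimension at least $M$. Apply the Lusternik--Schnirelmann theorem to the closures of the color classes of its unit sphere. We find unit vectors $a,b\in H$ of the same color with $\Vert a-b\Vert_2\ge2/(1+\epsilon)$. The vector
\[
y=\frac{(I-S)(h_a-h_b)}{\Vert a-b\Vert_2}
\]
lies in $\ker S$ and satisfies $\Vert y\Vert\le A_0$, and $qy$ is a unit vector of $H$.

Passing repeatedly to orthogonal complements, we obtain $y_1,\dots,y_N$ in $\ker S$ with $\Vert y_i\Vert\le A_0$ such that the vectors $u_i=qy_i$ are orthonormal. Let $\bar y$ and $\bar u$ denote the averages. After changing signs we may assume that $|\bar y|\le TA_0N^{1/r-1}$, where $T$ is the type constant. Then
\[
w_i=y_i-\bar y,\qquad w_i^*(f)=\langle qf,u_i-\bar u\rangle
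\]
define a simplex disjoint from $S$ with $\Vert w_i^*\Vert\le1$. By \eqref{eq:Kalton}, $\Vert w_i\Vert\le A$ when $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(ii)}]
Necessity is clear. For sufficiency, combine Proposition~\ref{prop:sharp} with Lemma~\ref{lem:assemble}. The functionals of the resulting basis span a weak$^*$-dense subspace of $\XX^*$, so they separate points.
\end{proof}

\section{Lebesgue-type estimates for the Chebyshev greedy algorithm}\label{sec:cheb}\noindent
We need a finer form of the sparse splitting. Its last two properties will let us show that the coordinates of a vector that are not available from its support are small in $\ell_2$, and then remove them by a small perturbation.

\begin{proposition}\label{prop:split}
Let $\XX^*$ be infinite-dimensional, and let $(z_l,z_l^*)_{l\in L}$ be a finite system disjoint from a projection $S$. There are $N$ and a finite system $(x_{l,i},x_{l,i}^*)_{l\in L,\,i\in\ZZ_N}$, disjoint from $S$, with the following properties.
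\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $z_l=\sum_i x_{l,i}$ and $z_l^*=\frac1N\sum_i x_{l,i}^*$.
\item $\Vert x_{l,i}\Vert\le C_p$.
\item $\sum_l\max_i|x_{l,i}^*(f)-z_l^*(f)|^2\le16\Vert f\Vert^2$ for all $f\in\XX$.
\item For every family of scalars $c=(c_{l,i})$ there is $h\in\ker S$ with $x_{l,i}^*(h)=c_{l,i}$ for all $l$, $i$, and $\Vert h\Vert\le C_p\Vert c\Vert_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S'=S+\sum_l z_l^*\otimes z_l$, and choose $N=2^n$ with $\sum_l\Vert z_l\Vert^p\le N^{p/2}$. Lemma~\ref{lem:lift}, applied to $S'$, gives a map $q=(q_l)_{l\in L}$ onto the Hilbert sum of $|L|$ copies of $\ell_2(\ZZ_N)$. Let $y_{l,i}\in\ker S'$ be liftings of the unit vectors with $\Vert y_{l,i}\Vert\le C_p$. With the notation of \eqref{eq:PWG}, put
\[
x_{l,i}=\frac{z_l}N+y_{l,i}-\frac{y_{l,2i}+y_{l,2i+1}}2,\qquad x_{l,i}^*(f)=z_l^*(f)+(Gq_lf)_i .
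\]
Biorthogonality and (i) follow from Lemma~\ref{lem:dB}, and (ii) is clear. Since $|(Gq_lf)_i|\le4\Vert q_lf\Vert_2$, we also have (iii).

To prove (iv), write $c_l=(c_{l,i})_i$ and let $\bar c_l$ be its mean, so that $|\bar c_l|\le N^{-1/2}\Vert c\Vert_2$. Choose $h_0\in\ker S'$ with $q_lh_0=Wc_l$ for all $l$ and $\Vert h_0\Vert\le C_p\Vert c\Vert_2$. As $GW=I-J$, the vector $h=h_0+\sum_l\bar c_lz_l$ has the required coordinates. By the choice of $N$, $\Vert\sum_l\bar c_lz_l\Vert\le\Vert c\Vert_2$.
\end{proof}

Two compactness lemmas follow. The first is a version of Mazur's lemma. The second is a form of the device of representing indices used in the proof of Terenzi's theorem (see \cite[Chapter 1]{HMVZ}).

\begin{lemma}\label{lem:Mazur}
Suppose that the weak closure of $B_\XX$ is contained in $DB_\XX$. For every projection $S$ there is a finite set $\Gamma\subseteq\ker S^*$ such that $\Vert Su\Vert\le2D\Vert u\Vert$ whenever $u$ is annihilated by $\Gamma$.
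\end{lemma}

\begin{proof}
The compact set $\Sigma=\{x\in\ran S\colon\Vert x\Vert=2D\}$ does not meet the weak closure of $B_\XX$. So it is covered by finitely many basic weakly open sets that do not meet $B_\XX$. Let $\Gamma_0$ be the finite set of functionals that define them. If $x\in\Sigma$ and $\Gamma_0$ annihilates $y$, then $\Vert x+y\Vert>1$. By homogeneity, $\Gamma=\{\phi\circ(I-S)\colon\phi\in\Gamma_0\}$ works.
\end{proof}

\begin{lemma}\label{lem:rep}
For every projection $R$ there are $v_1,\dots,v_M\in\ker R$ such that, whenever $\Vert v_j'-v_j\Vert\le1$ for all $j$,
\[
\dist\big(u-Ru,[v_j'\colon j\le M]\big)\le4^{1/p}\Vert u\Vert,\qquad u\in\XX .
\]
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_M\in B_\XX$ so that the vectors $Ru_j$ form a $1$-net of $R(B_\XX)$, and put $v_j=u_j-Ru_j$. Given $u\in B_\XX$, pick $j$ with $\Vert R(u-u_j)\Vert\le1$. Then
\[
u-Ru-v_j'=u-u_j-R(u-u_j)+(v_j-v_j')
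\]
is a sum of four vectors of $B_\XX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (a), say that the weak closure of $B_\XX$ lies in $DB_\XX$, where $D\ge1$. The common kernel of all functionals is then a bounded subspace. So $\XX^*$ separates points and is infinite-dimensional. Let $(g_k)$ be a dense sequence in which each term appears infinitely often.

We construct the basis in blocks. Suppose that $(\xx_n,\xx_n^*)_{n\le r_{k-1}}$ has been defined, with $r_0=0$, and let $S$ be its projection.

\smallskip\noindent\emph{Step 1: an auxiliary system.} Take $\Gamma$ as in Lemma~\ref{lem:Mazur}. Apply Lemma~\ref{lem:ext} to $\Gamma$ and $v_1=(I-S)g_k$ with error $1/k$. Rescale the resulting pairs so that the functionals have norm one, and apply Proposition~\ref{prop:split}. We obtain a finite system $(\zeta_t,\zeta_t^*)_{t\in T}$ disjoint from $S$ such that:
\begin{itemize}[leftmargin=*]
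\item $\Vert\zeta_t^*\Vert\le5$ and $\Gamma\subseteq[\zeta_t^*\colon t\in T]$;
\item $g_k$ is within $1/k$ of $\ran S+[\zeta_t\colon t\in T]$;
\item the lifting property (iv) holds for $(\zeta_t^*)_{t\in T}$.
\end{itemize}
Put $R=S+\sum_t\zeta_t^*\otimes\zeta_t$.

\smallskip\noindent\emph{Step 2: the new block.} Let $v_1,\dots,v_M$ be given by Lemma~\ref{lem:rep} for $R$. Apply Lemma~\ref{lem:ext} to $R$ and to this list repeated $|T|$ times. We get a finite system $(v_{t,j},v_{t,j}^*)_{t\in T,\,1\le j\le M}$ disjoint from $R$ with $\Vert v_{t,j}-v_j\Vert\le1$. Choose $\eta>0$ with $\eta^2\sum_t\max_j\Vert v_{t,j}^*\Vert^2\le1$, and define
\begin{align*}
z_{t,0}&=\zeta_t-\frac1\eta\sum_{j=1}^Mv_{t,j},& z_{t,0}^*&=\zeta_t^*,\\
z_{t,j}&=\frac1\eta\, v_{t,j},& z_{t,j}^*&=\zeta_t^*+\eta\, v_{t,j}^*,\qquad 1\le j\le M .
\end{align*}
This is a finite system disjoint from $S$. Apply Proposition~\ref{prop:split} to it. We take the resulting pairs $(x_{t,j,i},x_{t,j,i}^*)$ as the $k$th block $(\xx_n,\xx_n^*)_{r_{k-1}<n\le r_k}$.

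By (i), for each $t$ the span of the vectors $x_{t,j,i}$ contains $\zeta_t$ and $v_{t,1},\dots,v_{t,M}$. By (iii) and the choice of $\eta$,
\begin{equation}\label{eq:Bessel}
\Big(\sum_{t\in T}\max_{j,i}|x_{t,j,i}^*(f)-\zeta_t^*(f)|^2\Big)^{1/2}\le5\Vert f\Vert,\qquad f\in\XX .
\end{equation}
In particular $\Vert\xx_n^*\Vert\le10$. Also $\Vert\xx_n\Vert\le C_p$ by (ii), and $E_{r_k}(g_k)\le1/k$. So the construction yields a basis.

\smallskip\noindent\emph{Step 3: the estimate.} We keep the notation of the $k$th block. Let $f\in\XX$, $g\in\ran S$, $e=f-g$ and
\[
F=[\xx_n\colon n\in\supp(f),\ n\le r_k].
\]
The functionals $\zeta_t^*$ and $x_{t,j,i}^*$ take the same values at $f$ and at $e$. Call $t$ \emph{full} if $x_{t,j,i}^*(f)\ne0$ for all $j$ and $i$. If $t$ is full, then $F$ contains $\zeta_t$ and all the vectors $v_{t,j}$. If $t$ is not full, then
\[
|\zeta_t^*(e)|\le\max_{j,i}|x_{t,j,i}^*(e)-\zeta_t^*(e)| .
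\]
Put $c_t=0$ if $t$ is full and $c_t=\zeta_t^*(e)$ otherwise. By \eqref{eq:Bessel}, $\Vert c\Vert_2\le5\Vert e\Vert$. The lifting property gives $h\in\ker S$ with $\zeta_t^*(h)=c_t$ for all $t$ and $\Vert h\Vert\le C_p\Vert e\Vert$.

Let $u=e-h$. Then $\Vert u\Vert\le C_p\Vert e\Vert$, and
\[
g+Ru=Sf+\sum_{t\text{ full}}\zeta_t^*(f)\,\zeta_t\in F,\qquad f-(g+Ru)=h+(u-Ru).
\]
There are two cases.
\begin{itemize}[leftmargin=*]
\item If some $t$ is full, Lemma~\ref{lem:rep} gives $\dist(u-Ru,F)^p\le4\Vert u\Vert^p$.
\item If no $t$ is full, then $\zeta_t^*(u)=0$ for all $t$. Thus $Ru=Su$ and $\Gamma$ annihilates $u$. By Lemma~\ref{lem:Mazur}, $\Vert u-Ru\Vert^p\le(1+(2D)^p)\Vert u\Vert^p$.
\end{itemize}
In both cases $\dist(f,F)\le C_pD\Vert f-g\Vert$. Hence $\dist(f,F)\le C_pD\,E_{r_{k-1}}(f)$. This is \eqref{eq:Leb} with $M_m=r_k$, for any $k$ such that $r_{k-1}\ge m$.

\smallskip
Conversely, assume (b), and let $x$ belong to the weak closure of $B_\XX$. Choose $m$ and $g\in[\xx_n\colon n\le m]$ with $\Vert x-g\Vert\le1$. Let $S$ be the projection of $(\xx_n,\xx_n^*)_{n\le M_m}$, and choose $u\in B_\XX$ with $\Vert S(x-u)\Vert\le1$. The first $M_m$ coefficients of $f=(I-S)(x-u)$ vanish. So \eqref{eq:Leb} gives $\Vert f\Vert^p\le C^p\Vert f-g\Vert^p\le3C^p$. Therefore $\Vert x\Vert^p\le3C^p+2$, which proves (a).

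Finally, given $f$, $k$ and $m$, put
\[
f'=f-\sum_{n\le M_m,\ n\notin A_k(f)}\xx_n^*(f)\,\xx_n .
\]
Then $\Vert f-f'\Vert\le M_m^{1/p}a_{k+1}(f)\sup_n\Vert\xx_n\Vert$, and every $n\le M_m$ in $\supp(f')$ belongs to $A_k(f)$. Applying \eqref{eq:Leb} to $f'$ gives \eqref{eq:Cheb}. Letting $k\to\infty$ and then $m\to\infty$, we get $\vartheta_k(f)\to0$.
\end{proof}

Condition (a) is necessary for the inequality \eqref{eq:Leb}, but the argument does not show that it is necessary for convergence.

\begin{question}\label{qt:1}
Does every infinite-dimensional separable quasi-Banach space with a separating dual have a basis for which the Chebyshev greedy algorithm converges at every vector?
\end{question}

\section{Examples}\label{sec:ex}

\subsection{A renorming of $\ell_p$}
The following example proves Theorem~\ref{thm:A}(iii). Since $\unc_1\ge1$ for every basis, we may assume that $p<1$ and $1\le K<\kappa$.

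Fix $K<K_1<K_2<\kappa$ and $2^{-1/p}<\theta<1/2$. On $\ell_p$ let $U\ee_j=\theta(\ee_{2j}+\ee_{2j+1})$, $j\ge1$, and $T=I-U$. Since $\Vert Ua\Vert_p^p=2\theta^p\Vert a\Vert_p^p$ and $2\theta^p>1$,
\[
\Vert Ta\Vert_p^p\ge(2\theta^p-1)\Vert a\Vert_p^p .
\]
The operator $T$ is not onto. Indeed, $Ta=\ee_1$ would force $a_j=\theta^n$ for $2^n\le j<2^{n+1}$, and this sequence is not in $\ell_p$. Choose $R$ so large that
\[
R^p(2\theta^p-1)\ge1\qquad\text{and}\qquad \frac1{K_1}-\frac1{(1-2\theta)R}\ge\frac1{K_2}.
\]
Let $\XX$ be $\ell_p$ with the equivalent $p$-norm given by
\[
\Vert f\Vert^p=\inf\{\Vert a\Vert_p^p+R^p\Vert b\Vert_p^p\colon f=Ta+b\}.
\]
By the first condition on $R$, $\Vert Ta\Vert=\Vert a\Vert_p$ for all $a\in\ell_p$.

\begin{proposition}
The space $\XX$ has no basis with $\unc_1\le K$.
\end{proposition}

\begin{proof}
Suppose that it has one. After rescaling, $\Vert\xx_n\Vert<1$ and $\Vert\xx_n^*\Vert\le K_1$. Write $\xx_n=Ta_n+b_n$ with $\Vert a_n\Vert_p^p+R^p\Vert b_n\Vert_p^p<1$. Since $\ee_j=T\ee_j+U\ee_j$, the finite number $\gamma=\sup_j|\xx_n^*(\ee_j)|$ satisfies $\gamma\le K_1+2\theta\gamma$. Hence
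\[
1=\xx_n^*(\xx_n)\le K_1\Vert a_n\Vert_1+\frac{K_1}{(1-2\theta)R},
\]
and so $1/K_2\le\Vert a_n\Vert_1\le\Vert a_n\Vert_\infty^{1-p}$. Put $t=K_2^{-p/(1-p)}$, and note that $t>1/2$. Separating the largest coordinate of $a_n$, we get
\[
\xx_n=\alpha_nT\ee_{i(n)}+w_n,\qquad|\alpha_n|^p\ge t,\quad\Vert w_n\Vert^p\le1-t .
\]

The map $n\mapsto i(n)$ is one-to-one. Indeed, suppose that $i(n)=i(k)$, $n\ne k$ and $|\alpha_n|\le|\alpha_k|$. Applying $\xx_n^*$ to
\[
\xx_n-\frac{\alpha_n}{\alpha_k}\xx_k=w_n-\frac{\alpha_n}{\alpha_k}w_k
\]
gives $1\le2K_1(1-t)^{1/p}<K_1/\kappa<1$, which is absurd.

For $0\le s\le1$ define $J_s\colon\ell_p\to\XX$ by $J_s\ee_n=\alpha_nT\ee_{i(n)}+sw_n$. Then
\[
\Vert J_sc\Vert^p\ge(2t-1)\Vert c\Vert_p^p\qquad\text{and}\qquad\Vert J_s-J_{s'}\Vert\le|s-s'| .
\]
The range of $J_1$ is closed and contains the basis, so $J_1$ is onto. By the Neumann series, if $J_s$ is onto and $|s-s'|^p<2t-1$, then $J_{s'}$ is onto. After finitely many steps we find that $J_0$ is onto. This is impossible, because its range is contained in that of $T$.
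\end{proof}

\subsection{Subspaces of Hardy spaces and Schatten classes}
Suppose that a $p$-Banach space admits finite-rank operators $T_n$ with $\Vert T_n\Vert\le D$ and $T_nf\to f$ for all $f$. If $f$ is in the weak closure of the unit ball, then $\Vert T_nf\Vert\le D$ for all $n$, so $\Vert f\Vert\le D$. This bound passes to subspaces, whose weak topologies are finer than the induced one.

Theorem~\ref{thm:B} therefore applies to every infinite-dimensional closed subspace of $\ell_p$, of the Hardy space $H_p(\mathbb T)$ and of the Schatten class $\mathcal S_p$, $0<p<1$. Each of them has a basis for which the Chebyshev greedy algorithm converges, whether or not it has the approximation property.

\subsection{Spaces whose dual does not separate points}
For $0<p<1$ the space $L_p[0,1]$ has trivial dual, and so it has no basis. In contrast, Theorem~\ref{thm:A}(i) shows that $L_p[0,1]\oplus\ell_p$ has a basis, although none of its bases is a Markushevich basis. The same theorem gives a basis in every separable quasi-Banach space with an infinite-dimensional Banach quotient. By the general bound in \cite[\S8]{AAB}, in a $p$-Banach space these bases satisfy $\leb_m\le C_p\,m^{1/p}$ for all $m$.

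\end{document}
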